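\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathrm B}
\newcommand{\N}{\mathrm N}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Inequalities for matroid bases are undecidable]
{Inequalities of Stanley--Yan type \\ are undecidable in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the elements of a matroid of rank~$r$, and count its bases according to how many
elements of each color they contain. The \emph{Stanley--Yan inequality} is a homogeneous
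quadratic inequality between these numbers. We study the problem of finding all such
inequalities.

We prove that for every fixed $r\ge 3$, no algorithm decides whether a quadratic form in
these numbers is nonnegative on all matroids of rank~$r$. This holds with a fixed number
of colors, and already for triangles in rational point configurations in the plane.
Both the rank and the degree are the smallest possible. It follows that no finite list
of inequalities, and no effective proof system, accounts for all valid inequalities.
We also prove that it is undecidable whether a prescribed pattern of equalities in the
Stanley--Yan inequality occurs in a matroid of rank four.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
Many inequalities for the numbers of bases of a matroid are now known, and most of them
come from one source: a quadratic form with a single positive eigenvalue. It is natural
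to hope that this idea, or a refinement of it, will eventually explain all of them.

Chan and Pak \cite{CP} found a limit to what can be understood here. They fixed one
inequality, due to Stanley and Yan, and showed that the matroids for which it is tight
cannot be recognized within the polynomial hierarchy, unless the hierarchy collapses.

In this paper the inequality itself is the input, and the question is whether it holds
for all matroids. We prove that this question is undecidable, and we find the exact rank
and degree at which this begins. No complexity assumption is needed.

\subsection{The problem}\label{ss:problem}
A \emph{$k$-colored matroid} is a matroid $\M$ with a partition of its ground set into
$k$ possibly empty classes $S_1,\ldots,S_k$. Let $r$ be the rank of~$\M$. For
$\bc=(c_1,\ldots,c_k)\in\nn^k$ with sum~$r$, let
\[
\B_\bc\,:=\,\big|\{A \text{ a basis of } \M \,:\, |A\cap S_i|=c_i \text{ for all } i\}\big|,
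\qquad \N_\bc\,:=\,c_1!\cdots c_k!\;\B_\bc\,.
\]
We call $\B=(\B_\bc)$ the \emph{basis vector}. The \emph{Stanley--Yan inequality}
\cite{Sta,Yan} states that
\begin{equation*}\label{eq:SY}\tag{SY}
\N_\bc^{\,2}\ \ge\ \N_{\bc+\be_i-\be_j}\,\N_{\bc-\be_i+\be_j}
\qquad\text{whenever $i\ne j$ and $c_i,c_j\ge 1$.}
\end{equation*}

A homogeneous polynomial $\Phi$ is \emph{valid in rank~$r$} if $\Phi(\B)\ge0$ for all
$k$-colored matroids of rank~$r$. Equivalently, $\Phi\ge 0$ on the closure
$\mathcal C_{r,k}$ of the set of positive multiples of basis vectors. The problem is to
describe the valid polynomials. This is the matroid counterpart of Alexandrov's problem
of finding all inequalities between mixed volumes, see~$\S$\ref{ss:hist-real}.

Homogeneity is an essential part of the problem. The numbers $\B_\bc$ are integers, so
inhomogeneous inequalities can encode Diophantine equations for trivial reasons.
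A valid homogeneous inequality remains true when the elements are given arbitrary
positive real weights, so it cannot make use of this integrality.

\subsection{Negative results}
Our main result is the following.

\begin{thm}[undecidability]\label{t:main}
For every $r\ge3$ there is an integer $k$ such that no algorithm decides whether a given
quadratic form with integer coefficients is nonnegative on the basis vectors of all
$k$-colored matroids of rank~$r$. The same holds for matroids representable over any
fixed infinite field.
\end{thm}

For $r=3$ and the field of rational numbers, the numbers $\B_\bc$ just count triangles
with prescribed vertex colors in a finite multiset of rational points in the plane.
We deduce the theorem from a more precise statement, in which only one parameter varies.

\begin{thm}[universality]\label{t:univ}
Let $r\ge3$, and let $D$ be a computably enumerable set of positive integers. There are
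positive integers $k,K$, an index $\bc$, and integer linear forms $L_1,\ldots,L_s,L',L''$
in the basis vector, such that the inequalities
\begin{equation}\label{eq:univ}
\B_{\bc}^{\,2}\ \le\ K\,\Big(L_1^2+\ldots+L_s^2+(L'-t\,L'')^2\Big),\qquad t=1,2,\ldots
\end{equation}
have the following properties.
\begin{enumerate}
\item If $t\notin D$, then \eqref{eq:univ} holds for all $k$-colored matroids of rank~$r$.
\item If $t\in D$, then over every infinite field there is a representable $k$-colored
matroid of rank~$r$ for which the left side is positive and the right side is zero.
\end{enumerate}
\end{thm}

Thus it is undecidable even whether an inequality holds \emph{up to a constant factor},
and even for forms with only one negative square.

\begin{cor}\label{c:main}
Let $r\ge3$, and let $k$ be sufficiently large.
\begin{enumerate}
\item The cone $\mathcal C_{r,k}$ is not semialgebraic. In particular, it is not defined
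by finitely many polynomial inequalities.
\item If {\rm ZFC} is consistent, then some integer quadratic form is valid in rank~$r$,
but its validity is not provable in~{\rm ZFC}.
\end{enumerate}
\end{cor}

\subsection{Equality patterns}
For regular matroids with two colors, both of which span, equality in one instance of
\eqref{eq:SY} forces equality in all of them \cite{Sta,Yan}. Yan conjectured that this
is true for all matroids, and Chan and Pak found a counterexample \cite[$\S$1.6]{CP}.
This raises the question of which combinations of equalities do occur.

A \emph{pattern} on $k$ colors is a finite list of conditions of two kinds.
A \emph{rank condition} prescribes the rank of a union of color classes.
An \emph{equality condition} requires equality in one instance of \eqref{eq:SY},
for a coloring obtained by merging some of the classes.

\begin{thm}[equality patterns]\label{t:pattern}
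No algorithm decides whether a given pattern is satisfied by some colored matroid
of rank four.
\end{thm}

Here the number of colors is part of the input. With rank conditions alone the problem
is decidable, since each class can be replaced by a maximal independent subset.

\subsection{Positive results}
A linear form is valid if and only if its coefficients are nonnegative, as one sees by
coloring a matroid with a single basis. So the degree in Theorem~\ref{t:main} cannot be
lowered. Neither can the rank.

\begin{thm}[rank two]\label{t:two}
For $r\le2$ the cone $\mathcal C_{r,k}$ is semialgebraic. There is an algorithm which,
given $k$ and a homogeneous integer polynomial, decides whether it is valid in rank~$r$.
\end{thm}

In higher rank, the difficulty comes entirely from the equality cases. Let $\iota(\Phi)$
be the infimum of $\Phi$ over all basis vectors of rank~$r$, rescaled to have sum one.

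\begin{thm}[approximation]\label{t:approx}
Given $r$, $k$ and a homogeneous integer polynomial $\Phi$, the number $\iota(\Phi)$ can
be computed to any prescribed accuracy. In particular, one algorithm decides validity
for all $\Phi$ with $\iota(\Phi)\ne0$.
\end{thm}

\subsection{Paper structure}
Section~\ref{s:hist} reviews earlier work, and Section~\ref{s:def} sets up notation.
The proof of Theorem~\ref{t:univ} has three parts. In Section~\ref{s:frame} we show that
linear equations in the basis vector can force some colors to be single points.
In Section~\ref{s:counter} we use projections from two such points to force a ratio of
basis counts to be an integer. Both steps come with error bounds that hold in arbitrary
matroids, and they are combined in Section~\ref{s:main}. We prove
Theorem~\ref{t:pattern} in Section~\ref{s:pattern} and the positive results in
Section~\ref{s:pos}. Section~\ref{s:fin} contains final remarks.

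\section{Background}\label{s:hist}

\subsection{Matroid inequalities}
Stanley \cite{Sta} obtained \eqref{eq:SY} for regular matroids from the
Alexandrov--Fenchel inequality. Yan \cite{Yan} obtained the general case from the theory
of Lorentzian polynomials \cite{ALOV,BH}. Other homogeneous inequalities for the basis
vector include Wagner's Rayleigh inequality in rank three \cite{Wag}, and the correlation
bound of Huh, Schr\"oter and Wang \cite{HSW}. Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX}
recently proved inequalities for volume polynomials which do not follow from the
Lorentzian property, and applied them to representable matroids.

For two colors, Chan and Pak \cite[Thm~1.3]{CP} showed that nonvanishing equality in
\eqref{eq:SY} means that the colors are proportional in certain contractions of rank two.
This description is our starting point. We use equalities of this kind to compare the
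projections of two colors from a point.

\subsection{Realization problems}\label{ss:hist-real}
We refer to Huh's survey \cite{Huh} for realization problems in convex and algebraic
geometry. The closest result to ours that we know is in the recent paper \cite{HS}.
It is shown there that the set of volume polynomials of $n$ convex bodies in $\rr^d$ is
semialgebraic for $d=2$ and is not semialgebraic for $n,d\ge3$, and that membership in it
is undecidable for $n\ge25$ and $d\ge3$.

Our threshold is the same, but results on convex bodies do not transfer to matroids.
Mixed volumes of zonotopes weight each basis by a determinant, and they count bases only
for unimodular configurations. Moreover, part~(1) of Theorem~\ref{t:univ} must hold for
matroids that have no coordinates at all.

\subsection{Undecidable inequalities}
The model for Theorem~\ref{t:main} is the theorem of Hatami and Norine \cite{HN}, that
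linear inequalities between homomorphism densities of graphs are undecidable. From their
work we take the general plan: find a copy of the integers in a set of limiting
densities, and penalize the distance from it. This plan was later carried out for
weighted graphs \cite{BRW}, trace polynomials \cite{ABDR} and symmetric functions
\cite{DS}. Our integers are lengths of orbits under two perspectivities.
Theorem~\ref{t:approx} is the analogue of the well-known fact that graph density
inequalities can be tested up to a small error by sampling, see \cite{Lov}.

\subsection{Undecidability in matroid theory}
Encoding algebra by incidences goes back to von Staudt. K\"uhne and Yashfe \cite{KY1,KY2}
used Dowling geometries and the word problem for finite groups to prove that several
kinds of representability are undecidable; see also Li \cite{Li} for conditional
independence, and Boege and Yashfe \cite{BY} for algebraic matroids. Our proof of
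Theorem~\ref{t:pattern} uses the same encoding of group presentations as \cite{KY1,KY2},
and the Desargues argument familiar from \cite{KK}. Here there is no representation, and
the finite group is produced by equality in \eqref{eq:SY}.

\section{Notation and definitions}\label{s:def}

\subsection{Matroids and measures}
We follow \cite{Ox}. All matroids are finite. A \emph{point} is a parallel class of
non-loops, and a \emph{line} is a flat of rank two, viewed as a set of points. The line
through distinct points $x,y$ is denoted by~$xy$. Two distinct lines have at most one
common point, and may have none even in rank three. We often use the following form of
the exchange property.
\begin{equation*}\label{eq:E}\tag{Ex}
\parbox{0.82\textwidth}{If $(x_1,\ldots,x_r)$ is a basis and a point $y$ is not spanned
by $\{x_j: j\in J\}$, then replacing some $x_i$, $i\notin J$, by $y$ gives a basis.}
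\end{equation*}

A \emph{signed measure} is a real function on the set of points, and a \emph{measure} is
a nonnegative one. We write $f(Y)$ for the sum of $f$ over a set~$Y$, and $|f|$ for the
$\ell^1$-norm. A point is identified with the unit mass at that point. In rank~$r$, define
a symmetric multilinear form
\[
\la f_1,\ldots,f_r\ra\ :=\ \sum_{(x_1,\ldots,x_r)} f_1(x_1)\cdots f_r(x_r),
\]
where the sum is over all ordered bases of points. An exponent denotes a repeated argument.

A color class $S_i$ defines the measure $f_i$ which counts its elements in each point.
We call these measures the \emph{colors}, and write $\mu:=f_1+\ldots+f_k$. Then
\[
\la f_1^{c_1},\ldots,f_k^{c_k}\ra\ =\ \N_\bc\,.
\]
We call these numbers the \emph{counts}. Conversely, take $k$ rational measures on a
matroid of rank~$r$, with $\la\mu^r\ra>0$. Clear the denominators, and replace each point
by the corresponding numbers of parallel elements. This gives a $k$-colored matroid of
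rank $r$ with the same counts, up to a common positive factor. It is representable over
every field over which the original matroid is.

\subsection{Computability}
We use the following two theorems. We also use Tarski's theorem that the theory of the
real field has effective quantifier elimination \cite{Tar}.

\begin{thm}[Davis--Putnam--Robinson--Matiyasevich, see \cite{Mat}]\label{t:DPRM}
For every computably enumerable set $D$ of positive integers there is an integer
polynomial $F$, such that a positive integer $t$ is in $D$ if and only if
$F(t,n_1,\ldots,n_m)=0$ for some positive integers $n_1,\ldots,n_m$.
\end{thm}

\begin{thm}[Slobodskoi \cite{Slo}]\label{t:Slo}
No algorithm decides, given a finite group presentation and a word $w$, whether $w$ is
nontrivial in some finite quotient of the presented group.
\end{thm}

\section{Frames}\label{s:frame}

A color $G$ which never appears twice in a basis is a single point. We need an
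approximate version of this observation. The difficulty is that bounded counts do not
imply bounded masses: a very heavy point can be offset by very light ones. The next lemma
shows that colors in general position rule this out.

\begin{lemma}[frame lemma]\label{l:frame}
Fix $r\ge 3$ and $C>0$, and let $\eta\ge0$ be sufficiently small in terms of $r$ and~$C$.
Let $G_1,\ldots,G_{r+2}\le\mu$ be measures on a matroid of rank~$r$, such that
\[
\la\mu^r\ra\le C,\qquad \la G_i,G_i,\mu^{r-2}\ra\le\eta,\qquad
\big|\la G_{i_1},\ldots,G_{i_r}\ra-1\big|\le\eta
\]
for all $i$ and all distinct $i_1,\ldots,i_r$. Then the following hold, with constants
depending only on $r$ and~$C$.
\begin{enumerate}
\item $|\mu|=O(1)$.
\item There are points $x_1,\ldots,x_{r+2}$ with $|G_i-x_i|=O(\eta)$, and any $r$ of them
form a basis.
\item Let $W\le\mu$ be a measure with $\la W,W,\mu^{r-2}\ra\le\eta$ and
$|\la W,G_{i_2},\ldots,G_{i_r}\ra-1|\le\eta$ for some distinct $i_2,\ldots,i_r$. Then
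$|W-w|=O(\eta)$ for a point $w$ which forms a basis with $x_{i_2},\ldots,x_{i_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu:=|\mu|$. Since $\nu^r\ge\la\mu^r\ra\ge\frac12$, the number $\nu$ is bounded below.
Let $G$ be one of the $G_i$ or~$W$. We say that $G$ is \emph{heavy} once we have shown that
$|G|\ge\gamma\nu$, for a constant $\gamma>0$ depending only on $r$ and~$C$.

\smallskip\noindent
\emph{Step 1: a heavy measure has a dominant point.}
Let $(x,y_2,\ldots,y_r)$ be a basis, and let $x'\ne x$ be a point. By \eqref{eq:E}, the point
$x'$ can replace one of the $y_i$. Summing over all choices with weight
$G(x)\,G(x')\prod\mu(y_i)$ gives
\[
\sum_x\, G(x)\,\big(|G|-G(x)\big)\,\la x,\mu^{r-1}\ra
\ \le\ (r-1)\,\nu\,\la G,G,\mu^{r-2}\ra\ \le\ r\nu\eta.
\]
Suppose $G$ is heavy. Then the points with $G(x)\le|G|/2$ contribute at most
$2r\eta/\gamma$ to $\la G,\mu^{r-1}\ra$, which is at least $\frac12$. Hence there is a
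unique point $x$ with $G(x)>|G|/2$. Write $G=G^\bullet+G^\circ$, where $G^\bullet$ is the
part at~$x$. We have shown that
\begin{equation}\label{eq:off}
\la G^\circ,\mu^{r-1}\ra\,=\,O(\eta).
\end{equation}
So replacing $G$ by $G^\bullet$ changes the form by $O(\eta)$, provided the other
arguments are measures bounded by~$\mu$.

\smallskip\noindent
\emph{Step 2: at least $r$ of the $G_i$ are heavy.}
Every point can replace some entry of a given basis. Therefore
\[
\nu\,\la G_1,\ldots,G_r\ra\ \le\ \big(|G_1|+\ldots+|G_r|\big)\,\la\mu^r\ra,
\]
and one of the $G_i$ is heavy. Now suppose, after renumbering, that $G_1,\ldots,G_j$ are
heavy, where $1\le j\le r$. Let $x_1,\ldots,x_j$ be their dominant points. By Step~1,
\[
\la G_1^\bullet,\ldots,G_j^\bullet,G_{j+1},\ldots,G_r\ra\ge\tfrac12
\qquad\text{and}\qquad
\la G_2^\bullet,\ldots,G_j^\bullet,G_{j+1},\ldots,G_{r+1}\ra\ge\tfrac12\,.
\]
The first inequality shows that $x_1,\ldots,x_j$ are distinct and independent.
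By \eqref{eq:E}, in each basis contributing to the second, $x_1$ can replace the entry
taken from some $G_i$ with $i>j$. Hence
\[
\tfrac12\,G_1(x_1)\ \le\ \big(|G_{j+1}|+\ldots+|G_{r+1}|\big)\,\la\mu^r\ra,
\]
and one more of the $G_i$ is heavy. When we reach $j=r$, we have a basis
$x_1,\ldots,x_r$ with $\mu(x_i)\ge\gamma\nu/2$ for all~$i$. Thus $(\gamma\nu/2)^r\le C$,
which proves~(1).

\smallskip\noindent
\emph{Step 3: the remaining claims.}
Every $G$ under consideration satisfies $|G|\,\nu^{r-1}\ge\frac12$, so it is heavy by~(1).
Every point $y$ forms a basis with $r-1$ of the points $x_1,\ldots,x_r$, so
$\la y,\mu^{r-1}\ra$ is bounded below by a positive constant. Now \eqref{eq:off} gives
$|G^\circ|=O(\eta)$.

It follows that any $r$ of the dominant points $x_1,\ldots,x_{r+2}$ form a basis, and that
the product of the corresponding masses $G_i(x_i)$ is $1+O(\eta)$. Comparing two products
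which differ in one factor, we see that any two of these masses have ratio $1+O(\eta)$.
Hence all of them are $1+O(\eta)$, which proves~(2). Finally,
$\la W^\bullet,x_{i_2},\ldots,x_{i_r}\ra=1+O(\eta)$, which proves~(3).
\end{proof}

\section{Counters}\label{s:counter}

\subsection{Setup}
In this section the rank is three. Fix five points $O,U,V,P,Q$, no three of which are
collinear. Let $\ell:=OU$ and $\ell':=OV$. A \emph{counter} consists of a point
$W\in\ell$ different from~$O$, two measures $a,b$ on~$\ell$, and two measures $a',b'$
on~$\ell'$. Its \emph{value} is
\[
x\,:=\,\la P,O,a\ra.
\]
For a signed measure $z$ and a center $X\in\{P,Q\}$, we write $z\sim_X0$ as an
abbreviation for the three equations
\[
\la X,z,z\ra\,=\,\la X,O,z\ra\,=\,\la X,U,z\ra\,=\,0.
\]
As we will see, they say that $z$ sums to zero on every line through~$X$.
The \emph{counter equations} with \emph{step} $\delta\ge0$ are
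\begin{alignat}{2}
a'-a&\sim_P0, &\qquad\qquad b'-b&\sim_P0, \tag{C1}\label{C1}\\
a'-a+\delta\,(U-W)&\sim_Q0, & a'+b'-b-x\,W&\sim_Q0, \tag{C2}\label{C2}\\
\la P,O-U,a\ra&=\delta, & \la P,U-W,b\ra&=0. \tag{C3}\label{C3}
\end{alignat}
By multilinearity, these are integer polynomial equations in $\delta$ and the numbers
$\la f,g,h\ra$, where $f,g,h$ range over $O,U,V,P,Q,W,a,b,a',b'$.

Informally, we start at $U$, project to $\ell'$ from $P$, project back to $\ell$ from $Q$,
and repeat. Along this walk $a$ stays equal to $\delta$, and $b$ grows by $\delta$ in each
round. The growth can only stop at $W$, where exactly $x$ is removed. So $x/\delta$ is the
number of rounds.

\subsection{Construction}\label{ss:model}
Let $\ff$ be an infinite field, let $n\ge1$, and let $\theta\in\ff^\times$ have order
greater than $n+1$. In the projective plane over $\ff$, take
\[
O=(0{:}0{:}1),\quad P=(1{:}{-1}{:}0),\quad Q=(\theta{:}{-1}{:}0),\quad
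u_j=(\theta^j{:}0{:}1),\quad v_j=(0{:}\theta^j{:}1),
\]
for $0\le j\le n$. Let $U:=u_0$ and $V:=v_1$. No three of $O,U,V,P,Q$ are collinear, while
the triples $\{P,u_j,v_j\}$ and $\{Q,v_j,u_{j+1}\}$ are collinear. Let $W:=u_n$ and
\[
a=\delta\sum_{j=0}^{n-1}u_j,\qquad b=\delta\sum_{j=0}^{n-1}j\,u_j,\qquad
a'=\delta\sum_{j=0}^{n-1}v_j,\qquad b'=\delta\sum_{j=0}^{n-1}j\,v_j\,.
\]
This counter has value $x=n\delta$. Each signed measure in \eqref{C1} and \eqref{C2} sums to
zero on every line through its center. Also $a(U)=\delta$ and $a(O)=b(U)=b(W)=0$. Hence all
counter equations hold. If $\delta\le n^{-2}$, then each of the four measures has mass at
most one.

\subsection{Stability}
The converse holds in every matroid of rank three, and it tolerates errors that are
polynomially small in~$\delta$.

\begin{lemma}[counter lemma]\label{l:counter}
For every $C>0$ there is $\gamma>0$ with the following property. Suppose that
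$0<\delta\le C$, that the four measures of a counter have mass at most $C$, and that each
counter equation holds up to an error $\varepsilon^2$, where
$0\le\varepsilon\le\gamma\delta^2$. Then
\[
x\,=\,n\delta+O(\varepsilon/\delta^2)
\]
for some positive integer $n$. The implied constant depends only on~$C$.
\end{lemma}

\begin{proof}
\emph{Step 1: lines through a center.}
Let $z$ be one of the four signed measures in \eqref{C1} and \eqref{C2}, and let $X$ be its
center. Then $|z|=O(1)$ and $z(X)=0$. Let $\sigma=\sum_\lambda z(\lambda)$, where $\lambda$
runs over the lines through~$X$. We have
\[
\la X,z,z\ra=\sigma^2-\sum_\lambda z(\lambda)^2,\qquad
\la X,O,z\ra=\sigma-z(XO),\qquad \la X,U,z\ra=\sigma-z(XU).
\]
Since $XO\ne XU$, this gives
\[
\sum_\lambda z(\lambda)^2\,=\,\tfrac12\big(z(XO)^2+z(XU)^2\big)+O(\varepsilon^2)
\,\le\,\tfrac12\sum_\lambda z(\lambda)^2+O(\varepsilon^2).
\]
So there is a number $\rho=O(\varepsilon)$, with $\rho\ge\varepsilon^2$, such that
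\begin{equation}\label{eq:lines}
|z(\lambda)|\le\rho\qquad\text{for all four $z$ and all lines $\lambda$ through the center of $z$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: the initial values.}
The lines $PO$ and $QO$ meet $\ell\cup\ell'$ only in $O$, and $W\ne O$. By \eqref{eq:lines},
the three numbers
\[
a'(O)-a(O),\qquad b'(O)-b(O),\qquad a'(O)+b'(O)-b(O)
\]
are at most $\rho$ in absolute value. Hence $a(O)\le3\rho$. For a point $y\in\ell$ and a
measure $f$ on $\ell$, we have $\la P,y,f\ra=|f|-f(y)$. So \eqref{C3} gives
\begin{equation}\label{eq:init}
|a(U)-\delta|\le4\rho\qquad\text{and}\qquad|b(W)-b(U)|\le\rho.
\end{equation}

\smallskip\noindent
\emph{Step 3: the walk.}
Let $J:=\lfloor2C/\delta\rfloor+1=O(1/\delta)$, and take $\gamma$ so small that
$(2J+14)\rho\le\delta$. We construct points $u_0,u_1,\ldots$ of $\ell$ such that
\begin{equation}\label{eq:walk}
|a(u_j)-\delta|\le(2j+4)\rho,\qquad |b(u_j)-b(U)-j\delta|\le j(j+6)\rho.
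\end{equation}
By \eqref{eq:init}, we can take $u_0:=U$. Suppose $u_j$ has been constructed, where $j<J$.

By \eqref{eq:lines}, the line $Pu_j$ has $a'$-mass at least $\delta-(2j+5)\rho>0$.
Therefore it meets $\ell'$, in a unique point $v_j$, and
\[
|a'(v_j)-a(u_j)|\le\rho,\qquad|b'(v_j)-b(u_j)|\le\rho.
\]
Let $\lambda:=Qv_j$. This line meets $\ell'$ only in $v_j$. Applying \eqref{eq:lines} to
the second signed measure in \eqref{C2}, and using \eqref{eq:walk}, we get
\begin{equation}\label{eq:next}
\big|\,b(\lambda)+x\,W(\lambda)-b(U)-(j+1)\delta\,\big|\ \le\ (j+1)(j+7)\rho.
\end{equation}

If $W\in\lambda$, then $b(\lambda)=b(W)$. Now \eqref{eq:init} and \eqref{eq:next} give
$x=(j+1)\delta+O(J^2\rho)$, and we are done.

If $W\notin\lambda$, then \eqref{eq:next} gives $b(\lambda)\ge b(U)+(j+1)\delta/2$.
Therefore $\lambda$ meets $\ell$, in a unique point $u_{j+1}$, and $u_{j+1}\ne U$. Thus
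$\lambda$ contains neither $U$ nor $W$, and the first signed measure in \eqref{C2} gives
$|a(u_{j+1})-a'(v_j)|\le\rho$. This proves \eqref{eq:walk} for $j+1$.

The second case cannot occur for all $j<J$, since then $b(u_J)\ge J\delta/2>C$.
\end{proof}

\section{Proof of Theorem~\ref{t:univ}}\label{s:main}

\subsection{A polynomial system}
Let $F$ be the polynomial given by Theorem~\ref{t:DPRM}, and let $d\ge1$ be an upper bound
on its degree. Define the homogeneous polynomial
\[
\widetilde F(x_0,\ldots,x_m,\delta)\,:=\,\delta^d\,F(x_0/\delta,\ldots,x_m/\delta).
\]
The \emph{primary colors} are:
\begin{itemize}
\item the $r+2$ \emph{frame colors} $O,U,V,P,Q,R_1,\ldots,R_{r-3}$;
\item the colors $W_i,a_i,b_i,a'_i,b'_i$, for $0\le i\le m$;
\item one further color $e$.
\end{itemize}
At this stage all of them are arbitrary measures. Write
\[
[f,g,h]\,:=\,\la R_1,\ldots,R_{r-3},f,g,h\ra.
\]
When $f,g,h$ are primary colors, we call this a \emph{primary count}. Let
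\[
\omega:=[O,U,V],\qquad\delta:=[O,V,e],\qquad x_i:=[P,O,a_i].
\]
Let $\Sigma$ be the system consisting of the equation $\widetilde F(x_0,\ldots,x_m,\delta)=0$
and, for each $i$, the counter equations for $W_i,a_i,b_i,a_i',b_i'$ with step $\delta$,
written with the form $[\,\cdot\,,\cdot\,,\cdot\,]$. This is a finite system of integer
polynomial equations in the primary counts. Fix an integer $d'\ge2d+4$ which bounds
their degrees.

\subsection{A linear system}
We make $\Sigma$ linear by storing each monomial as the mass of a new color.
Introduce a color $g_y$ for each primary count $y$. Introduce a color $f_M$ for each
formal monomial $M$ in the primary counts, with $1\le\deg M\le d'$, and let $f_1:=U$.
Finally, introduce one more color $h$. Let $k$ be the total number of colors, and let
$\mu$ be their sum. Consider the following equations.

\begin{enumerate}
\item[(L1)] $\la\mu^r\ra=k^r\omega$.
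\smallskip
\item[(L2)] $\la G,G,\mu^{r-2}\ra=0$ if $G$ is a frame color or one of the $W_i$;\\
$\la G_1,\ldots,G_r\ra=\omega$ for distinct frame colors $G_1,\ldots,G_r$;\\
$[O,P,W_i]=\omega$ for all $i$.
\smallskip
\item[(L3)] $[O,U,f]=0$ if $f$ is one of $W_i,a_i,b_i,f_M$;\\
$[O,V,f]=0$ if $f$ is one of $a_i',b_i',g_y$;\\
$[U,V,f]=0$ if $f$ is one of $f_M,g_y$.
\smallskip
\item[(L4)] $[O,U,g_y]=y$ for all $y$, and $[O,V,f_{My}]=[O,f_M,g_y]$ whenever $\deg M<d'$.
\smallskip
\item[(L5)] The equations of $\Sigma$, with each monomial $M$ replaced by $[O,V,f_M]$.
\smallskip
\item[(L6)] $x_0=t\,\delta$.
\end{enumerate}

All of these are homogeneous linear equations in the basis vector, with integer
coefficients. Let $L_1,\ldots,L_s$ be the differences between the two sides in
(L1)--(L5), and let $L':=x_0$ and $L'':=\delta$. Define $\bc$ by
\[
\B_\bc\,=\,[O,V,f_M],\qquad\text{where }\ M=\delta^{\,2d+4}.
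\]
This count has $r$ distinct colors, so it is indeed a coordinate of the basis vector.
None of these data depend on~$t$.

\subsection{The case $t\in D$}
Let $F(n_0,\ldots,n_m)=0$, where $n_0=t$ and all $n_i$ are positive integers. Let
$n:=\max n_i$. Take the plane configuration of $\S$\ref{ss:model} for this~$n$. On it,
take counters with the common step $n^{-2}$ and with $W_i=u_{n_i}$, and let $e:=n^{-2}U$.

Lift each point of the configuration from $\ff^3$ to $\ff^r$ by appending $r-3$
coordinates, and let $R_1,\ldots,R_{r-3}$ be the last standard basis vectors. Then
$[\,\cdot\,,\cdot\,,\cdot\,]$ is the form of the plane configuration. Any $r$ frame points
include at least three of $O,U,V,P,Q$, and these span the plane. So their determinant is a
nonzero polynomial in the appended coordinates. Since $\ff$ is infinite, we can choose the
lift so that any $r$ frame points form a basis.

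We now have $\omega=1$, $\delta=n^{-2}$ and $x_i=n_i\delta$, and the system $\Sigma$ holds.
Every primary color has mass at most one, so every primary count lies in $[0,1]$. Using
the numerical values of these counts, let $g_y:=y\,V$ and $f_M:=M\,U$. Then (L2)--(L6) hold
for every choice of~$h$.

The sum $\mu_0$ of the colors defined so far has mass at most~$k$, so
$\la\mu_0^r\ra\le k^r$. Let $h:=\sigma O$. Then
$\la\mu^r\ra=\la\mu_0^r\ra+r\sigma\la O,\mu_0^{r-1}\ra$, so (L1) holds for a suitable
rational $\sigma\ge0$. All measures are rational, and $\B_\bc=\delta^{2d+4}>0$. Clearing
the denominators proves part~(2) of the theorem.

\subsection{The case $t\notin D$}
Take any $k$-colored matroid $\M$ of rank $r$, and let $\eta$ be the largest absolute error
in (L1)--(L6). It suffices to prove that
\begin{equation}\label{eq:goal}
\B_\bc\,=\,O(\eta).
\end{equation}
Here and below, the constants depend only on $r$ and $F$. In particular, they do not depend
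on $t$ or on~$\M$.

Let $\eta_0>0$ be a small constant. If $\eta\ge\eta_0\,\omega$, then (L1) gives
\[
\B_\bc\,\le\,\la\mu^r\ra\,\le\,k^r\omega+\eta\,=\,O(\eta).
\]
So assume that $\eta<\eta_0\,\omega$. Multiplying all colors by the same positive number
multiplies $\B_\bc$, $\omega$ and $\eta$ by a common factor. Thus we can assume that
$\omega=1$ and $\eta<\eta_0$.

\smallskip\noindent
\emph{Step 1: cleaning the colors.}
By (L1) and (L2), Lemma~\ref{l:frame} applies. Hence $|\mu|=O(1)$, and changing a color by
$O(\eta)$ in norm changes every count by $O(\eta)$. Replace the frame colors and the $W_i$
by the points given by the lemma.

The form $[\,\cdot\,,\cdot\,,\cdot\,]$ is now that of the rank three matroid
$\M/\{R_1,\ldots,R_{r-3}\}$. We pass to this matroid and discard the mass on its loops.
No three of $O,U,V,P,Q$ are collinear in it, and each $W_i$ is a point different from~$O$.

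The left side of each equation in (L3) is the mass of $f$ outside a line. So this mass is
$O(\eta)$. In particular, $W_i\in\ell$. For the other colors in (L3), delete this mass.
Now $W_i,a_i,b_i,a_i',b_i'$ form a counter, each $f_M$ is supported at $U$, and each $g_y$
is supported at~$V$. From here on, all counts other than $\B_\bc$ refer to the cleaned
colors. They satisfy (L4) and (L5) up to $O(\eta)$.

\smallskip\noindent
\emph{Step 2: back to polynomials.}
By the location of the supports, we have
\[
[O,f_M,g_y]\,=\,[O,V,f_M]\cdot[O,U,g_y].
\]
All counts are bounded. So (L4) and induction on the degree give $[O,V,f_M]=M+O(\eta)$.
It follows that the equations of $\Sigma$ hold up to $O(\eta)$, and that
\[
\B_\bc\,=\,\delta^{2d+4}+O(\eta).
\]
Let $\kappa>0$ be a small constant. If $\kappa^2\delta^{2d+4}\le\eta$, then
\eqref{eq:goal} follows. It remains to rule out the case
\begin{equation}\label{eq:small}
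\sqrt\eta\,<\,\kappa\,\delta^{\,d+2}.
\end{equation}

\smallskip\noindent
\emph{Step 3: an integer solution.}
Assume \eqref{eq:small}, so that $0<\delta=O(1)$. For small $\kappa$,
Lemma~\ref{l:counter} applies with $\varepsilon=O(\kappa\,\delta^{d+2})$. It gives positive
integers $n_0,\ldots,n_m$ such that
\[
x_i\,=\,n_i\delta+O(\kappa\,\delta^d).
\]
The numbers $x_i$, $n_i\delta$ and $\delta$ are bounded, and $\widetilde F$ is Lipschitz on
bounded sets. Therefore
\[
\delta^d\,F(n_0,\ldots,n_m)\,=\,\widetilde F(x_0,\ldots,x_m,\delta)+O(\kappa\,\delta^d)
\,=\,O(\kappa\,\delta^d).
\]
For small $\kappa$, the integer $F(n_0,\ldots,n_m)$ must be zero. Hence $n_0\in D$.

Finally, let $\bar x_0=x_0+O(\eta)$ and $\bar\delta=\delta+O(\eta)$ be the values before
cleaning. We have $\bar\delta\ge\delta/2$ by \eqref{eq:small}, and
$|\bar x_0-t\bar\delta|\le\eta$ by (L6). Therefore
\[
t\,=\,\bar x_0/\bar\delta+O(\eta/\delta)\,=\,x_0/\delta+O(\eta/\delta^2)\,=\,n_0+O(\kappa).
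\]
For small $\kappa$ this gives $t=n_0\in D$, a contradiction. This proves \eqref{eq:goal}
and completes the proof of the theorem. \qed

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:main}}
Let $D$ be computably enumerable but not computable. The inequality \eqref{eq:univ} is
computable from~$t$. It holds for all matroids of rank $r$ if and only if $t\notin D$, and
the same is true for matroids representable over a fixed infinite field. This proves
Theorem~\ref{t:main}.

Theorem~\ref{t:univ} persists when $k$ is increased: one can merge the extra colors
with~$h$, which does not occur in~$\bc$. Now let $D$ be the set of even positive integers.
If $\mathcal C_{r,k}$ were semialgebraic, then the set of real $t$ for which
\eqref{eq:univ} holds on $\mathcal C_{r,k}$ would be a finite union of intervals and
points. But it contains every odd positive integer and no even one. This proves the first
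part of the corollary.

An invalid form has a finite counterexample, which can be found by exhaustive search and
verified in ZFC. So if ZFC is consistent, it proves the validity of valid forms only.
If it did so for all of them, then searching for a proof and for a counterexample in
parallel would decide validity. This proves the second part. \qed

\section{Proof of Theorem~\ref{t:pattern}}\label{s:pattern}

\subsection{The pattern}
Add new generators for the identity, for inverses, and for initial subwords. An instance of
the problem in Theorem~\ref{t:Slo} then takes the following form. We are given a finite set
$T$ of symbols, two symbols $e,w\in T$, and a list of relations $gh=p$ with $g,h,p\in T$.
The list includes $ge=g$ and $eg=g$ for all $g\in T$. We ask whether some map from $T$ to a
finite group satisfies the relations and sends $w$ to a nontrivial element.

Take colors $O,E_1,E_2,E_3,Y$, colors $g_{ij}$ for $g\in T$ and $1\le i<j\le3$, and colors
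$A_1',A_2,A_3$. Let $A_1$ be the union of $A_1'$ and~$Y$. The following requirements can be
written as rank conditions.
\begin{itemize}
\item Each of $O,E_i,Y,g_{ij}$ spans a point, and $O,E_1,E_2,E_3$ form a basis.
\item The point $g_{ij}$ lies on the line $E_iE_j$, and is different from $E_i$ and $E_j$.
\item The set $A_i$ spans the line $OE_i$, and $Y$ is different from $O$ and $E_1$.
\item For each relation $gh=p$, the points $g_{12},h_{23},p_{13}$ are collinear.
\item The points $w_{12}$ and $e_{12}$ are different.
\end{itemize}
For all $g\in T$ and $\{i,j,l\}=\{1,2,3\}$ with $i<j$, we add the equality condition
\begin{equation}\label{eq:pat}
\la E_l,g_{ij},A_i,A_j\ra^2\,=\,\la E_l,g_{ij},A_i,A_i\ra\,\la E_l,g_{ij},A_j,A_j\ra.
\end{equation}
We show that this pattern is satisfiable in rank four if and only if the answer to the
question above is positive.

\subsection{From a group to a matroid}
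Suppose a map from $T$ to a finite group $\Gamma$ has the required properties. In particular,
$|\Gamma|\ge2$. The \emph{Dowling geometry} \cite{Dow} of rank four over $\Gamma$ has a basis
$E_0,\ldots,E_3$, and a further point $\alpha_{ij}$ on the line $E_iE_j$ for each
$\alpha\in\Gamma$ and $i<j$. For $i<j<l$, the points $\alpha_{ij},\beta_{jl},\gamma_{il}$
are collinear if and only if $\alpha\beta=\gamma$.

Let $O:=E_0$, $Y:=1_{01}$ and $A_i:=\{\alpha_{0i}:\alpha\in\Gamma\}$. Place $g_{ij}$ at the
point given by the image of~$g$, using parallel copies where needed, and delete the unused
points. The rank conditions hold. The lines through $g_{ij}$ match $A_i$ with $A_j$, so the
three terms in \eqref{eq:pat} are equal.

\subsection{From a matroid to a group}
Suppose the pattern is satisfied. Let $\bar A_i$ be the support of the measure~$A_i$.
The point $E_l$ lies outside the plane spanned by $O,E_i,E_j$. So, up to a positive factor,
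the terms of \eqref{eq:pat} are values of the bilinear form
\[
(f,f')\ \longmapsto\ \Big(\sum_\lambda f(\lambda)\Big)\Big(\sum_\lambda f'(\lambda)\Big)
-\sum_\lambda f(\lambda)f'(\lambda),
\]
where $\lambda$ runs over the lines through $g_{ij}$ in this plane. On the space of vectors
indexed by these lines, this form is nondegenerate and has exactly one positive eigenvalue.

Each $\lambda$ contains at most one point of $\bar A_i$ and at most one point of $\bar A_j$.
Both sets have at least two points, so both factors on the right of \eqref{eq:pat} are
positive. Equality in the reverse Cauchy--Schwarz inequality now forces the vectors
$(A_i(\lambda))_\lambda$ and $(A_j(\lambda))_\lambda$ to be proportional. Hence projection
from $g_{ij}$ is a bijection
\[
\varphi(g_{ij}):\,\bar A_i\to\bar A_j\,.
\]

Let $gh=p$ be a relation. Take $x\in\bar A_1$, and let
$z:=\varphi(h_{23})\,\varphi(g_{12})\,x$. The flat spanned by $x,g_{12},h_{23}$ has rank at
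most three, and contains $z$ and $p_{13}$. Its intersection with the plane spanned by
$O,E_1,E_3$ does not contain $g_{12}$, so it has rank at most two. This intersection
contains $x$, $z$ and $p_{13}$. Thus these points are collinear, and
\begin{equation}\label{eq:des}
\varphi(p_{13})\,=\,\varphi(h_{23})\,\varphi(g_{12}).
\end{equation}

Identify $\bar A_1,\bar A_2,\bar A_3$ by means of $\varphi(e_{12})$ and $\varphi(e_{23})$.
Applying \eqref{eq:des} to $ge=g$ and $eg=g$, we see that the three maps $\varphi(g_{ij})$
become the same permutation $\pi_g$ of a finite set. By \eqref{eq:des} again, the map
$g\mapsto\pi_g^{-1}$ satisfies all the relations.

Suppose $\pi_w$ is the identity. Then $\varphi(w_{12})$ and $\varphi(e_{12})$ send $Y$ to
the same point $y\in OE_2$, and $y\ne Y$ because $Y\ne O$. The line $Yy$ contains the two
distinct points $w_{12}$ and $e_{12}$, so it is the line $E_1E_2$. Hence $Y=E_1$, a
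contradiction. \qed

\section{Proofs of the positive results}\label{s:pos}

\subsection{Proof of Theorem~\ref{t:two}}
For $r\le1$ the cone is an orthant. Let $r=2$. Each point $x$ gives a vector
$v_x=(f_1(x),\ldots,f_k(x))\in\rr^k_{\ge0}$, and the matrix of counts is
$\sigma\sigma^{T}-\sum_xv_xv_x^{T}$, where $\sigma=\sum_xv_x$. Let $q:=k+\binom{k+1}2$, and
consider the semialgebraic cone
\[
\Omega\,:=\,\Big\{\sigma\sigma^{T}-\sum_{i=1}^{q}v_iv_i^{T}\ :\
v_i\in\rr^k_{\ge0},\ \ \sigma\ge\sum_{i=1}^qv_i\Big\},
\]
where vectors are compared coordinatewise. We claim that, in the coordinates $\N_\bc$, the
closure of $\Omega$ is $\mathcal C_{2,k}$. The theorem then follows from Tarski's theorem.

Given an element of $\Omega$, divide $\sigma-\sum v_i$ equally among $n$ new points of a
line, and let $n\to\infty$. This shows that $\Omega\subseteq\mathcal C_{2,k}$.

Conversely, suppose a matrix is written in the above form with more than $q$ nonzero
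vectors~$v_i$. There are real numbers $\tau_i$, not all zero, with $\sum\tau_iv_i=0$ and
$\sum\tau_iv_iv_i^T=0$. Some $\tau_i$ is negative, so we can assume that $\min\tau_i=-1$.
Replace $v_i$ by $\sqrt{1+\tau_i}\;v_i$, and keep~$\sigma$. The matrix does not change.
The sum of the vectors does not increase, since $\sqrt{1+\tau}\le1+\tau/2$. One of the
vectors becomes zero. Repeating this step shows that every matrix of counts lies
in~$\Omega$. \qed

\subsection{Proof of Theorem~\ref{t:approx}}
We show that boundedly many points suffice to approximate any basis vector. Rescale the
colors so that $\la\mu^r\ra=1$, and let $\beta(x):=\la x,\mu^{r-1}\ra>0$. Then
$p(x):=\beta(x)\mu(x)$ is a probability measure.

Let $A,A'$ be ordered bases and let $x\in A$. By the symmetric exchange property \cite{Ox},
one can swap $x$ with an entry of $A'$ so that both remain bases. The swap can be undone
once the position in $A'$ is known. Hence
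\[
\la x_1,\ldots,x_j,\mu^{r-j}\ra\,\la\mu^r\ra\ \le\
r\,\la x_1,\ldots,x_{j-1},\mu^{r-j+1}\ra\,\beta(x_j).
\]
Iterating, we obtain
\begin{equation}\label{eq:marg}
\la x_1,\ldots,x_r\ra\ \le\ r^r\,\beta(x_1)\cdots\beta(x_r).
\end{equation}

Sample points $y_1,\ldots,y_n$ independently from $p$, and define new colors
\[
\hat f_i\,:=\,\frac1n\,\sum_{j=1}^n\,\frac{f_i(y_j)}{p(y_j)}\;y_j\,.
\]
Each new count is $n^{-r}$ times a sum over $r$-tuples of distinct indices. Each term of
this sum has the old count as its mean, and lies in $[0,r^r]$ by \eqref{eq:marg}. Terms with
disjoint sets of indices are independent. So the new count has bias at most $r^2/n$ and
variance at most $r^{2r+2}/n$. There are at most $k^r$ counts. Hence, for some sample, the
squared errors of all counts sum to at most $2k^rr^{2r+2}/n$.

It follows that $\iota(\Phi)$ differs from the corresponding infimum over measures on
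matroids with at most $n$ points by an effectively bounded amount, which tends to zero as
$n\to\infty$. There are finitely many such matroids, and for each of them the infimum is
computable by Tarski's theorem. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{Finite fields}
Over a fixed finite field there are only finitely many simple matroids of a given rank, so
validity in that rank is decidable by Tarski's theorem. Thus the assumption in
Theorem~\ref{t:main} that the field is infinite cannot be dropped. The negative result of
Chan and Pak \cite{CP} concerns binary matroids of growing rank. It is not implied by our
results.

\subsection{The number of colors}
Our value of $k$ depends on a universal Diophantine equation, and we made no attempt to
reduce it. The equality cases of \eqref{eq:SY} change their nature between two and three
colors \cite{CP}. Our method says nothing about so few colors.

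\begin{op}
Is validity decidable for two colors, when the rank is part of the input?
\end{op}

\subsection{Correlation inequalities}
Another natural class consists of the polynomial inequalities between the probabilities
that given elements belong to a random basis of a weighted matroid, with no restriction on
the rank. Determining the correlation constant of Huh, Schr\"oter and Wang \cite{HSW} is a
problem of this kind. We do not determine this constant, and we do not know whether this
class is decidable. The obstacle to our approach is that the constants in
Lemma~\ref{l:frame} depend on the rank.

\end{document}
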